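\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PGU}{\operatorname{PGU}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}

\begin{document}

\title[Wild Finite Groups on K3 Surfaces]
{Wild Finite Automorphism Groups of K3 Surfaces in Characteristic at Least Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\geq5$. We determine the finite groups of order divisible by $p$ that act faithfully on a K3 surface in characteristic $p$, without assuming that the action is symplectic. For $p=7$ and $p=11$ we also determine the groups that occur for each height and each Artin invariant.
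\end{abstract}
\maketitle

\section{Introduction}

The finite groups acting on complex K3 surfaces are known, by Mukai \cite{Muk88} in the symplectic case and by Brandhorst--Hofmann \cite{BH23} in general. Over an algebraically closed field $k$ of characteristic $p$, a finite group is called \emph{wild} if $p$ divides its order. Wild actions exist only for $p\leq11$ \cite[Theorem 2.1]{DK09}. The symplectic ones were classified by Dolgachev--Keum \cite{DK09J} for $p=11$, by Wang--Zheng \cite{WZ26} for $p=7$, and by Nukui \cite{Nuk26} for $p=5$. Ohashi--Sch\"utt \cite{OS24} classified them on the \emph{superspecial} surface, which is the supersingular K3 surface of Artin invariant one.

Less is known about non-symplectic actions. Keum \cite{Keu16} found the cyclic groups for $p\geq5$. Friesen \cite{Fri26} treated the groups on the superspecial surface whose symplectic part is maximal. For $5\leq p\leq11$, only $U_3(5)$ then has a proper extension. In this paper we remove the symplectic hypothesis altogether for $p\geq5$.

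We follow the notation of \cite{Atlas}. In particular, $L_3(4).2_2$ and $L_3(4).2_3$ are the extensions by the field and the graph automorphism. In $C_p\rtimes C_a$ the action on $C_p$ has the largest possible image, and we put $F_{20}=C_5\rtimes C_4$ and $F_{21}=C_7\rtimes C_3$. In $L\rtimes C_a$, with $L=A_5$ or $L_2(p)$, a generator of $C_a$ acts as an outer involution. The group $A_6\rtimes C_4$ is the one in \cite{KOZ07}. Finally, $M_{20}=2^4{:}A_5$ has $\Out(M_{20})\cong\mathrm{A\Gamma L}_1(4)\cong S_4$. We write $M_{20}.4$ and $M_{20}.2^2$ for the preimages in $\Aut(M_{20})$ of a cyclic group of order four and of a non-normal four-group.

\begin{theorem}\label{thm:main}
Let $p\geq5$. A finite group of order divisible by $p$ acts faithfully on some K3 surface over $k$ if and only if $p\leq11$ and it is isomorphic to a subgroup of one of the groups listed for $p$:
\[
\begin{array}{c|l|l}
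p&\text{on the superspecial surface}&\text{in finite height}\\\hline
5&\PGU_3(5)\times C_2,\ A_8,\ 2^4{:}(3\times A_5){:}2,&M_{20}.4,\ A_6\rtimes C_4,\ A_5\rtimes C_4,\\
&S_7,\ \Aut(A_6),\ M_{20}.2^2,\ S_5\times S_3\times C_3&C_2\times(C_5\rtimes C_{16}),\ C_5\rtimes C_{32}\\\hline
7&L_3(4).2_2,\ L_3(4).2_3,\ 2^4{:}A_7,\ S_7,&C_7\rtimes C_{36}\\
&C_2\times\PGL_2(7),\ C_2\times(L_2(7)\rtimes C_8)&\\\hline
11&M_{22},\ M_{11},\ \PGL_2(11),\ L_2(11)\rtimes C_{12}&
\end{array}
\]
Each listed group acts on a surface of the kind named in its column. Every wild group acting on a supersingular K3 surface embeds in a group of the middle column.
\end{theorem}

For $p\geq7$ we also keep track of the height $h$ and the Artin invariant $\sigma$. For $p=7$, the next theorem is \cite[Theorem 1.1]{WZ26} with the word ``symplectic'' removed.

\begin{theorem}\label{thm:refined}
Let $p=7$ or $11$. A K3 surface with a wild finite action belongs to one of the rows below. A wild group acts on some surface of a given row if and only if it is isomorphic to a subgroup of a group in that row.
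\[
\begin{array}{c|c|l}
p&\text{surface}&\text{groups}\\\hline
7&h=6&C_7\rtimes C_{36},\ C_2\times C_{14}\\
&\sigma=1&\text{the six groups in the middle column of Theorem \ref{thm:main}}\\
&\sigma=2&C_2\times L_2(7),\ C_7\rtimes C_6\\
&\sigma=3&F_{21}\\\hline
11&h=10&C_{11}\rtimes C_4\\
&\sigma=1&\text{the four groups in the middle column of Theorem \ref{thm:main}}\\
&\sigma=2&L_2(11).
\end{array}
\]
\end{theorem}

We do not treat $p=2,3$, and for $p=5$ we do not give the analogue of Theorem \ref{thm:refined}. The symplectic classifications cited above are used as input. Both theorems are proved at the end of Section \ref{sec:ss}.

In finite height, the group acts on the formal Brauer group. Its image is a finite subgroup of a $p$-adic division algebra, of the kind studied by Hewett \cite{Hew95}, and fixed-point formulas control the kernel. On ordinary surfaces we use the canonical lift and a spinor norm computation.

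On supersingular surfaces we use Leech pairs, as in \cite{OS24,WZ26}, together with the Niemeier lattice model of Kond\=o and Mukai \cite{Kon98}. The main new step is Proposition \ref{prop:dichotomy}, which compares the symplectic part with its Sylow $p$-subgroup. It shows that a non-symplectic group comes from a short list of Leech pairs, and it usually forces the index of the symplectic part to be two. Appendix \ref{app} contains the explicit surfaces.

\section{Leech Pairs and Fixed Points}

Let $X$ be a K3 surface over $k$ and $G\leq\Aut(X)$ a wild finite group. Let $\chi$ be the character of $\Aut(X)$ on $H^0(X,\Omega^2_X)$, and put $G_s=G\cap\ker\chi$. Then $G/G_s$ is cyclic of order $n$ prime to $p$. If $G_s$ has trivial centre, then
\begin{equation}\label{eq:embed}
G\hookrightarrow\Aut(G_s)\times C_n,
\end{equation}
and $G$ is determined by the homomorphism $C_n\to\Out(G_s)$.

\subsection{Lattices}
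Lattices are even, roots are vectors of norm $-2$, and we use the gluing theory of \cite{Nik79}. We write $A_L=L^\vee/L$, and $A_{L,q}$ for its $q$-part. Let $\ell_q(L)$ be the number of generators of $A_{L,q}$, and put $\ell(L)=\max_q\ell_q(L)$. If $\Gamma$ acts on $L$, then $L_\Gamma=(L^\Gamma)^\perp$ is the coinvariant lattice.

Let $q$ be odd and $u$ prime to $q$. The \emph{class} of an element $y\in A_{L,q}$ of norm $u/q$ is $[y]=\leg uq$. For a vector $x$ of norm $qu$ we put $[x]_q=\leg uq$. On the orthogonal group of a nondegenerate quadratic space over $\BF_q$, the spinor norm is the character $\psi$ given on reflections by
\[
\psi(s_y)=\leg2q\,[y].
\]

A \emph{Leech pair} $(\Gamma,S)$ consists of a negative-definite lattice $S$ without roots and a group $\Gamma\leq\ker(O(S)\to O(A_S))$ with $S^\Gamma=0$. This kernel is the \emph{saturation} of $\Gamma$. The following lemma is due to \cite{GHV12}, with the proof completed in \cite{MM25,Zhe25}.

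\begin{lemma}\label{lem:leech}
If $(\Gamma,S)$ is a Leech pair with $\rk S+\ell(S)\leq24$, then $S$ is the coinvariant lattice of an action of $\Gamma$ on the Leech lattice.
\end{lemma}

Suppose that $(\Gamma,S)$ is saturated, that $\rk S=22-r$ with $r\geq2$ and $\ell(S)\leq r$, and that $|\Gamma|$ is divisible by $5$, $7$ or $11$. By \cite[Table 1]{HM16} (see also \cite{HM14}), $\Gamma$ is a subgroup of $M_{23}$ with $r+2$ orbits on $24$ points. It is $D_{10}$, $F_{20}$, $A_5$, $S_5$, or one of the following, where $A_{3,5}=(S_3\times S_5)\cap A_8$.
\begin{equation}\label{eq:table}
\begin{array}{l|l||l|l}
\Gamma&\text{orbit lengths}&\Gamma&\text{orbit lengths}\\\hline
A_6&1,1,1,6,15&F_{21}&1,1,1,7,7,7\\
M_{20}&1,1,1,5,16&L_2(7)&1,1,1,7,14\\
2^4{:}A_6&1,1,6,16&C_2\times L_2(7)&1,2,7,14\\
2^4{:}S_5&1,2,5,16&2^3{:}L_2(7)&1,7,8,8\\
S_6&1,2,6,15&L_3(4)&1,1,1,21\\
M_{10}&1,1,10,12&A_7&1,1,7,15\\
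A_{3,5}&1,3,5,15&L_2(11)&1,1,11,11
\end{array}
\end{equation}

Since $\Gamma$ fixes a coordinate, $S$ is also its coinvariant lattice in the negative-definite Niemeier lattice with root system $A_1^{24}$. Let $l_i$ be the orbit lengths. For odd $q$, the form $A_{S,q}$ is then the $q$-part of the discriminant form of $\bigoplus_i\langle2l_i\rangle$. Changing the signs of the coordinates in an orbit of length $l$ gives an isometry $\varepsilon_l$ of $S$ centralizing $\Gamma$. It acts on $A_{S,q}$ as the reflection in the corresponding generator, or trivially if $q\nmid l$.

The groups $P\leq\Co_0$ of order $p\in\{5,7,11\}$ with a nonzero fixed vector form four conjugacy classes. Their coinvariant lattices $S_P$ have $A_{S_P}\cong\BF_p^m$, with the following data \cite{HM16}:
\[
\begin{array}{c|cccc}
\text{H\"ohn--Mason no.}&20&52&120&122\\\hline
(p,\rk S_P,m)&(5,16,4)&(7,18,3)&(11,20,2)&(5,20,3)\\
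\text{saturation}&D_{10}&F_{21}&L_2(11)&5^{1+2}{:}4.
\end{array}
\]
The first three lie in $M_{23}$, and we call them \emph{standard}.

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item In all four cases, $O(S_P)\to O(A_{S_P})$ is surjective.
\item If $P$ is standard, an isometry of $S_P$ normalizing $P$ acts on $P$ by a square in $\BF_p^\times$ if and only if $\psi=1$ on its image in $O(A_{S_P})$.
\item Let $(\Gamma,S)$ be a Leech pair with a standard Sylow $p$-subgroup $P$. Every $\varphi\in O(A_{S,p})$ is induced by an isometry of $S$ that normalizes $P$ and is trivial on $A_{S,q}$ for $q\neq p$. This isometry acts on $P$ by a square if and only if $\psi(\varphi)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For nos.~20 and 52 this is recorded in \cite[Table 1]{HM16}. For nos.~120 and 122, the normalizer of $P$ in $\Co_0$ has order $1320$ and $120000$, respectively \cite{Atlas}, and it acts faithfully on $S_P$. Its image in $O(A_{S_P})$ therefore has order at least $1320/55=24$ and $120000/500=240$. These are the orders of $O(A_{S_P})$.

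(2) The group $P$ is a Sylow subgroup of its saturation, and its normalizer there acts on it by squares. So the square class of the action on $P$ defines a character of $O(A_{S_P})$. This character is nontrivial, since all generators of $P$ are conjugate in $\Co_0$. It is trivial on $\varepsilon_p$, which is a reflection of class $\leg2p$. The group $O(A_{S_P})$ is generated by its two conjugacy classes of reflections, so the character is $\psi$.

(3) For $y\in(S^\vee)^P$ we have $\sum_{t\in\Gamma/P}ty=0$, so the class of $y$ in $A_S$ has order prime to $p$. Hence all of $A_{S^P,p}$ is glued to a nondegenerate subspace $H\subset A_{S_P}$, and $A_{S,p}=H^\perp$. Extend $\varphi$ by the identity of $H$, and lift it to an isometry of $S_P$ normalizing $P$. Then extend this lift by the identity of $S^P$.
\end{proof}

\subsection{Fixed points}
Traces are taken on $\ell$-adic cohomology. If $s$ has order prime to $p$, and $u$ has $p$-power order and commutes with $s$, then \cite[Theorem 3.2]{DL76}
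\begin{equation}\label{eq:DL}
\Tr(su\mid H^*(X))=\Tr(u\mid H^*(X^s)).
\end{equation}
A symplectic automorphism of order $2$ or $3$ has $8$ or $6$ fixed points \cite{DK09}. Its coinvariant lattice in $\NS(X)$ is $E_8(-2)$ in the first case and has rank $12$ in the second. The fixed locus of a non-symplectic involution is a smooth curve, possibly empty or disconnected. A tame group fixing a point acts faithfully on the tangent space, and its determinant there is $\chi^{\pm1}$.

We also use Keum's theorem \cite{Keu16} that for $p\geq5$ the order $a$ of an automorphism satisfies $\varphi(a)\leq20$, and that $a\neq25,60$ if $p=5$.

\begin{lemma}\label{lem:fixed}
\begin{enumerate}
\item Let $e$ be symplectic of order $3$, let $x\in X^e$, and let $\gamma$ be an automorphism fixing $x$ and inverting $e$. An involution that fixes $x$ and commutes with $e$ and $\gamma$ is symplectic.
\item No non-symplectic involution centralizes a symplectic $A_{3,5}$ or a symplectic $M_{20}$.
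\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $T_xX$, the involution preserves the two eigenlines of $e$, and $\gamma$ interchanges them. So the involution is the scalar $-1$, which has determinant one.

(2) Let $\iota$ be such an involution. In $A_{3,5}$, let $e$ generate the normal subgroup of order $3$. A four-group does not embed in $\mathrm{SL}_2(k)$, so $A_5$ has no fixed point on the six points of $X^e$. Thus it acts primitively on them, and $\iota$ fixes all six. Since $A_5$ is transitive, the stabilizer of a point in $A_{3,5}$ contains an element inverting $e$. This contradicts (1).

In $M_{20}$, let $V=2^4$ and put $C=X^\iota$. Point stabilizers in $V$ have order at most two, so $V/\langle\tau\rangle$ acts simply transitively on $X^\tau$ for each involution $\tau\in V$. The fifteen involutions are conjugate, so they have the same number $f\in\{0,8\}$ of fixed points on $C$. The Hurwitz formula gives
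\[
e(C)=16\,e(C/V)-15f\equiv0\text{ or }8\pmod{32}.
\]
On the other hand $e(C)=2b-20$, where $b=\dim H^2(X)^\iota$. Hence $b=10$ or $14$. But each nontrivial character of $V$ occurs exactly once in $H^2(X)$, and $M_{20}$ permutes these characters transitively. So $\iota$ has an eigenspace of dimension at least $15$, a contradiction.
\end{proof}

\section{Wild Groups on Finite-Height K3 Surfaces}

Let $X$ have finite height $h$. Let $D$ be the part of slope less than one in its rational crystalline cohomology. The endomorphisms of $D$ form a central division algebra $\Delta$ of degree $h$ over $\BQ_p$. Let $E$ be the kernel of $G\to\Delta^\times$. Since $D=H^2(X,W\mathcal O_X)\otimes\BQ$, the group $E$ lies in $G_s$, and $G_s/E$ is a $p$-group.

Let $g$ have order $p$. Unless $p=5$ and $X$ is ordinary, the quotient $X/\langle g\rangle$ is rational; see \cite{DK09J}, \cite[Proposition 8.1]{Keu16} and \cite[Proposition 4.7]{Nuk26}. Then $g$ has no invariants on the transcendental part of the cohomology \cite[Proposition 2.2]{Keu16}. In particular $D^g=0$, so $p-1$ divides $h$ and $E$ is tame.

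\begin{proposition}\label{prop:height}
If $h>1$, then $G$ is isomorphic to a subgroup of a group in the corresponding row:
\[
\begin{array}{c|c|l}
p&h&\text{groups}\\\hline
5&4,8&C_2\times(C_5\rtimes C_{16}),\ C_5\rtimes C_{32},\ C_{30},\ C_5\times S_3\\
7&6&C_7\rtimes C_{36},\ C_2\times C_{14}\\
11&10&C_{11}\rtimes C_4.
\end{array}
\]
\end{proposition}

\begin{proof}
We have $G_s=P\times E$ with $P=\langle g\rangle\cong C_p$, and $(p,h,|E|)$ is one of
\[
(5,4,1),\ (5,4,2),\ (5,4,3),\ (5,8,1),\ (7,6,1),\ (7,6,2),\ (11,10,1).
\]
For $p=5$ and $7$ this is \cite[Theorem 1.2]{Nuk26} and \cite[Theorem 1.1]{WZ26}. For $p=11$ we have $h=10$, so the Picard number is at most two and $E=1$. The $11$-group $G_s$ then embeds in $\Delta^\times$, so it has order $11$.

Write $G=P\rtimes T$, so that $T/E\cong C_n$. Let $a$ be the order of the centralizer of $P$ in $T/E$. The roots of $x^{p-1}-1$ in $\Delta$ are central. The centralizer of $P$ in $\Delta$ is a division algebra whose residue field has $p^{h/(p-1)}$ elements. Therefore
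\begin{equation}\label{eq:hewett}
\gcd(n,p-1)\mid a,\qquad a\mid p^{h/(p-1)}-1,\qquad n/a\mid p-1.
\end{equation}
If $h=p-1$, this says that $G/E$ is a subgroup of $C_p\rtimes C_{(p-1)^2}$. That settles the cases $(5,4,1)$ and $(7,6,1)$. It also settles $p=11$, since there is no automorphism of order $55$.

\emph{Case $(5,8,1)$.} Here $a\mid24$, and $12\nmid a$ because there is no automorphism of order $60$. If $3\mid n$, then $4\nmid n$ and $G\leq C_{30}$. Otherwise $a\mid8$, and \eqref{eq:hewett} places $G$ in $C_5\rtimes C_{16}$ or $C_5\rtimes C_{32}$.

\emph{Case $(5,4,2)$.} The group $T$ is $C_2\times C_n$ or $C_{2n}$. Accordingly $G$ lies in $C_2\times(C_5\rtimes C_{16})$ or in $C_5\rtimes C_{32}$.

\emph{Case $(5,4,3)$.} Let $E=\langle e\rangle$. By \cite[Theorem 1.2(2), Proposition 4.7]{Nuk26}, the characteristic polynomial of $g$ on $H^2$ is $\Phi_1^6\Phi_5^4$. The lattice $\NS(X)_e$ has rank $12$, so the transcendental part has dimension $8$ and $\NS(X)^e$ has rank $2$. Hence $ge$ has characteristic polynomial $\Phi_1^2\Phi_3^2\Phi_{15}\Phi_5^2$ on $H^2$, and trace $1$ on $H^*$. By \eqref{eq:DL}, $g$ fixes exactly one point of $X^e$. This point is therefore fixed by $G$.

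Suppose that $\gamma\in T$ has order $4$. It centralizes $P$, and it must invert $e$ because there is no automorphism of order $60$. Lemma \ref{lem:fixed}(1) then makes $\gamma^2$ symplectic, which is absurd. Thus $n\leq2$, and $G$ lies in $C_{30}$ or $C_5\times S_3$.

\emph{Case $(7,6,2)$.} Let $E=\langle\tau\rangle$. By \cite[Proposition 3.1]{WZ26}, the characteristic polynomial of $g$ is $\Phi_1^4\Phi_7^3$ on $H^2$ and $\Phi_1^4\Phi_7$ on $\NS(X)$. So $\NS(X)^\tau$ has rank $2$, and
\[
E_8(-2)\otimes\BQ=B\oplus V,
\]
where $B$ is the plane fixed by $P$ and $V\cong\BQ(\zeta_7)$. Modulo squares, $\det B=\det V=7$. Hence $B$ has no isometry of order $3$ or $4$. Since $\tau=-1$ on $B$, it is not a square in $T$. Thus $T=E\times C_n$, with $n\mid36$.

An element $\gamma\in T$ of order $3$ would centralize $P$. It would then be trivial on $\NS(X)^\tau$, on $B$ and on $V$, and it would have trace $-6$ on the twelve-dimensional transcendental part. This gives $e(X^{\gamma\tau})=2+(2-8)-6<0$. That is impossible, as $X^{\gamma\tau}\subset X^\tau$ is finite.

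An element $\gamma\in T$ of order $4$ would invert $g$. Put $\iota=\gamma^2$ and $C=X^\iota$. By \eqref{eq:DL}, the virtual multiplicity of a nontrivial character of $P$ in $H^*(C)$ is the difference of its multiplicities in the two eigenspaces of $\iota$ on $H^2(X)$. This number is odd, because the two multiplicities add up to $3$. On the other hand, $\langle g,\gamma\rangle/\langle\iota\rangle\cong D_{14}$ acts on $C$. Its two-dimensional irreducible representations are orthogonal, so they have even multiplicity in the symplectic representation $H^1(C)$. They also have even multiplicity in $H^0(C)\oplus H^2(C)$. This is a contradiction. Hence $n\leq2$ and $G\leq C_2\times C_{14}$.
\end{proof}

\begin{proposition}\label{prop:ordinary}
If $X$ is ordinary, then $p=5$ and $G$ is isomorphic to a subgroup of one of
\[
S_5\times C_2,\ A_6\times C_2,\ \Aut(A_6),\ M_{20}.2^2,\ M_{20}.4,\ A_6\rtimes C_4,\ A_5\rtimes C_4.
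\]
\end{proposition}

\begin{proof}
We saw above that $p=5$. Since $\Delta=\BQ_5$, we have $n\mid4$. The group $G$ acts on the canonical lift of $X$ \cite[Theorem 4.11]{Sri19}. After descending to a countable field, we regard its generic fibre as a complex K3 surface $Y$. By \cite[Theorem C]{Tae20}, $H^2(Y,\BZ_5)$ is the direct sum of three canonical pieces, of ranks $1$, $20$ and $1$. The two outer pieces are isotropic and span a unimodular plane $U_0$ orthogonal to $\NS(Y)$. An element $\gamma\in G$ acts on them by roots of unity $\lambda^{\pm1}\in\BZ_5^\times$ of the same order as $\chi(\gamma)$.

The saturation of $G_s$ acts on $Y$, is normalized by $G$, and is trivial on $U_0$. We may therefore assume that $G_s$ is saturated. It is then one of $D_{10}$, $F_{20}$, $A_5$, $S_5$, $A_6$, $M_{20}$, and its Sylow $5$-subgroup $P$ is standard.

If $G_s=M_{20}$, its centralizer in $G$ embeds in $C_4$, so it is trivial by Lemma \ref{lem:fixed}(2). Then $G/M_{20}$ is a cyclic $2$-subgroup of $S_4$, and $G$ lies in $M_{20}.4$ or $M_{20}.2^2$. If $G_s=A_6$ and $n=4$, then $G\cong A_6\rtimes C_4$ by the uniqueness theorem of \cite{KOZ07}. The remaining cases with $n\leq2$ follow from \eqref{eq:embed}.

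It remains to treat the four small groups with $n=4$. We claim that an element $\gamma\in N_G(P)$ acts on $P$ by a square if and only if $\chi(\gamma)=\pm1$. The even lattice $M=H^2(Y,\BZ)^P$ has rank $6$ and discriminant group $\BF_5^4$. Hence $M\otimes\BZ_5=U_0\oplus M'(5)$ with $M'$ unimodular.

Let $\theta\in\BQ^\times/\BQ^{\times2}$ be the spinor norm of $\gamma$ on $M\otimes\BQ$, normalized by $\theta(s_x)=x^2/2$. As $M$ is even and unimodular away from $5$, we have $\theta\in\{\pm1,\pm5\}$. So the $5$-adic unit part of $\theta$ is a square. The plane $U_0$ contributes $\lambda$ to this unit part. On $M'(5)$, the isometry $\gamma$ is a product of reflections in vectors of norm $5u$ with $u$ a unit, and each contributes $u/2$. Therefore $\leg\lambda5\,\psi(\gamma)=1$, where $\psi$ is computed on $A_M\cong-A_{S_P}$. The sign does not affect $\psi$, since $-1$ is a square modulo $5$. The claim now follows from Lemma \ref{lem:lift}(2).

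The claim excludes $G_s=F_{20}$ and $G_s=S_5$. Since $G=G_sN_G(P)$, it also shows that a generator of $G/G_s$ acts on $D_{10}$ or $A_5$ as an outer automorphism. By \eqref{eq:embed}, $G\cong F_{20}\times C_2$ or $G\cong A_5\rtimes C_4$.
\end{proof}

\section{Wild Groups on Supersingular K3 Surfaces}\label{sec:ss}

Let $X$ be supersingular of Artin invariant $\sigma$. Put $N=\NS(X)$ and $A=A_N\cong\BF_p^{2\sigma}$. The quadratic form on $A$ is not hyperbolic. For odd $p$, an even $p$-elementary hyperbolic lattice of rank greater than two is determined by its rank and determinant \cite{RS81}. The group $\Aut(X)$ acts faithfully on $N$. We use two further facts.

First, by Nygaard \cite{Nyg80}, the group $G/G_s$ acts faithfully on $A$, the eigenvalues of $\gamma\in G$ are the conjugates of $\chi(\gamma)$ over $\BF_p$, and $n\mid p^\sigma+1$. Thus $G$ has no invariants in $A$ if $n>1$. If $n>2$, the order $d$ of $p$ modulo $n$ is even and $n\mid p^{d/2}+1$. In that case $d$ divides the dimension of every $G$-stable subspace of $A$.

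Second, by Ogus' Torelli theorem \cite{Ogu83}, an isometry of $N$ is induced by an automorphism if and only if it preserves the ample cone and the characteristic subspace of $A\otimes k$. The second condition holds for isometries acting on $A$ as $\pm1$. If $\sigma=1$, it holds exactly for those acting through $SO(A)\cong C_{p+1}$. In particular, suppose that a finite subgroup of $O(N)$ acts on $A$ through $\pm1$, and that its coinvariant lattice is negative-definite without roots. Then a conjugate of it acts on $X$.

For the upper bounds we may assume that $G$ is a maximal finite subgroup of $\Aut(X)$. Then $G$ contains every automorphism fixing a $G$-invariant ample class. Put
\[
K=N^{G_s},\qquad S=N_{G_s},\qquad r=\rk K,
\]
and let $Z$ be the image of $(N^\vee)^{G_s}$ in $A$. By maximality, $(G_s,S)$ is a saturated Leech pair (compare \cite[Lemma 2.2]{WZ26}). We let $\gamma$ denote an element generating $G/G_s$.

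Let $g\in G$ have order $p$. By \cite[Lemma 2.3]{WZ26} we have $\ell(N_g)\leq\rk N_g/(p-1)$. So Lemma \ref{lem:leech} shows that $\langle g\rangle$ is standard, unless $p=5$ and $\rk N_g=20$. In the latter case we call $g$ \emph{exceptional}.

\subsection{Comparison with a Sylow subgroup}

\begin{proposition}\label{prop:dichotomy}
Suppose that $G$ has no exceptional element. Then a Sylow $p$-subgroup $P$ of $G$ has order $p$. With $m=4,3,2$ for $p=5,7,11$, one of the following holds:
\begin{enumerate}
\item[(I)] $\ell_p(S)=\ell_p(K)+2$ and $\dim Z=\sigma-1\leq m-2$;
\item[(II)] $\ell_p(S)=\ell_p(K)$ and $\dim Z=\sigma\leq m$.
\end{enumerate}
In both cases $\dim Z\leq\ell_p(K)$ and $\ell(S)\leq r$. If $n>1$, then $\dim Z<r$, $r\geq2$ and $n\mid p+1$; moreover $n=2$ when $\dim Z$ is odd.
\end{proposition}

\begin{proof}
The group $P$ has exponent $p$. Its nontrivial elements have trace $t=2,1,0$ on $N$, for $p=5,7,11$ respectively. Since $\rk N^P=t+(22-t)/|P|$ is an integer, $|P|=p$.

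Let $\Gamma$ be $P$ or $G_s$. For $y\in N^\vee$ we have $\sum_{t\in\Gamma}ty\in|\Gamma|y+N=N$. So $|\Gamma|$ annihilates the discriminant groups of $N^\Gamma$ and $N_\Gamma$, and their $p$-parts are elementary. The image of $(N^\vee)^\Gamma$ in $A$ is $Z$ for both choices of $\Gamma$. Indeed, summing over $G_s/P$ multiplies a class in $A$ by the unit $[G_s:P]$. This image is isomorphic to the orthogonal complement of the glue group in $A_{N^\Gamma}$.

Let $p^j$ be the order of the $p$-part of the glue group. Then
\[
\ell_p(N^\Gamma)=j+\dim Z,\qquad 2\sigma=\ell_p(N^\Gamma)+\ell_p(N_\Gamma)-2j.
\]
Applying this to both choices of $\Gamma$ gives
\begin{equation}\label{eq:defect}
\ell_p(S)-\ell_p(K)=2\sigma-2\dim Z=m-\ell(N^P).
\end{equation}
The lattice $N^P$ is $p$-elementary and hyperbolic, of rank $6$, $4$ or $2$. There is no even unimodular lattice of signature $(1,5)$, so $\ell(N^P)\neq0,6$ when $p=5$. By the parity in \eqref{eq:defect}, $\ell(N^P)$ is therefore $m-2$ or $m$. These are the cases (I) and (II).

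For $q\neq p$ we have $\ell_q(S)=\ell_q(K)\leq r$, and in case (II) the same holds for $q=p$. In case (I) we must show that $\ell_p(K)\leq r-2$. By uniqueness, $N^P\cong U\oplus W$. Here $W$ is an overlattice of index $3$ of $A_2(-1)\oplus A_2(-5)$ if $p=5$, an overlattice of index $2$ of $\langle-2\rangle\oplus\langle-14\rangle$ if $p=7$, and zero if $p=11$. Projecting away from the first summand bounds the squared covering radius of $W$ by $\frac23+\frac{10}9$ for $p=5$, and by $\frac12+\frac78$ for $p=7$. So it is less than $2$.

We now argue as in Conway's study of $\mathrm{II}_{25,1}$ \cite[Chapter 27]{CS99}. Let $\mathcal C$ be the Weyl chamber of $N^P$ containing a $G$-invariant ample class. Choose the standard basis $F,F'$ of $U$ so that $F\in\overline{\mathcal C}$. The roots $\delta_w$ with $\delta_w\cdot F=1$ are indexed by $w\in W$, and they are positive on $\mathcal C$. Let $x$ be isotropic with $x\cdot F=b>0$, and let $bz$ be its component in $W\otimes\mathbb R$. Then
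\[
x\cdot\delta_w=b\bigl(\tfrac12|z-w|^2-1\bigr),
\]
which is negative for some $w$. So $F$ spans the only isotropic ray in $\overline{\mathcal C}$, and $N_G(P)$ fixes $F$.

Put $x=\sum_{t\in G_s/P}tF$ and $x'=\sum_{t\in G_s/P}tF'$. Both lie in $K$. Grouping the cosets into $P$-orbits gives
\[
x\cdot y\equiv[N_{G_s}(P):P]\,F\cdot y\pmod p\qquad(y\in N^P).
\]
Hence $x^2=[G_s:P]\,x\cdot F$ is divisible by $p$, while $x\cdot x'=[G_s:P]\,x\cdot F'$ is not. So $x$ and $x'$ span a unimodular plane over $\BZ_p$, and $\ell_p(K)\leq r-2$.

Finally, let $n>1$. The group $G/G_s$ has order prime to $p$. It has invariants in $(N^\vee)^{G_s}\otimes\BF_p$, but none in the quotient $Z$, so $\dim Z<r$. This gives $r\geq2$ in case (II). In case (I) we have $r\geq\ell_p(S)\geq2$.

Suppose that $n>2$. If $Z=0$, then $\sigma=1$ and $n\mid p+1$. Otherwise the even number $d$ divides $\dim Z\leq m$. The value $d=4$ would force $p=5$ and $13\mid n$. This is impossible, because $G/G_s$ acts faithfully on $Z$, and hence on the lattice $K$ of rank at most $6$. So $d=2$ and $n\mid p+1$.
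\end{proof}

By Lemma \ref{lem:leech}, when $n>1$ and there is no exceptional element, $G_s$ is $D_{10}$, $F_{20}$, $A_5$, $S_5$, or a group in \eqref{eq:table}. We keep the hypothesis of Proposition \ref{prop:dichotomy} in the next two lemmas.

\begin{lemma}\label{lem:rotation}
If $Z=0$, then $\sigma=1$ and $n=p+1$. The group $G/G_s$ is then generated by an element that is trivial on $K$, normalizes $P$, and acts on $P$ by a non-square.
\end{lemma}

\begin{proof}
We are in case (I) with $\sigma=1$. All of $A_K$ is glued, and $A$ is the orthogonal complement of the glue group in $A_{S,p}$. Lift a generator of $SO(A)$, extended by the identity on the glue group, using Lemma \ref{lem:lift}(3). Extend the lift by the identity on $K$. The result is an automorphism of $X$, and it lies in $G$ by maximality. It acts on $P$ by a non-square, since $\psi$ is nontrivial on $SO(A)$.
\end{proof}

\begin{lemma}\label{lem:reflection}
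Suppose that $n>1$ and $\ell_p(S)\leq1$. Then $\sigma=1$, $n=2$, and $A=A_{S,p}\oplus A_{K,p}$ is a sum of two lines. If $r=2$, then $\gamma$ acts on $K$ as the reflection in a primitive vector $\rho$ with $p\mid\rho^2$. For a generator $y$ of $A_{S,p}$ we then have
\[
[\rho]_p=-\leg{-1}p\,[y].
\]
\end{lemma}

\begin{proof}
We are in case (II), and $1\leq\sigma=\dim Z\leq\ell_p(K)=\ell_p(S)\leq1$. This gives the first assertion. The element $\gamma$ acts as $-1$ on $A_{K,p}$ and fixes an ample class, so for $r=2$ it is a reflection as stated. The last formula says that $A$ is anisotropic.
\end{proof}

In the situation of the lemma with $r=2$, let $v$ generate $\rho^\perp\subset K$. For odd $q$ we have $K\otimes\BZ_q=\BZ_qv\oplus\BZ_q\rho$. For $q\neq p$, the gluing identifies $A_{S,q}$ with $-A_{K,q}$, compatibly with $\gamma$.

\subsection{Characteristics seven and eleven}

\begin{proposition}\label{prop:seven}
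For $p=7$ and $p=11$, the pair $(\sigma,G)$ satisfies the bounds of Theorem \ref{thm:refined}.
\end{proposition}

\begin{proof}
Let $p=11$. If $\sigma\geq2$, we are in case (II) with $\sigma=\dim Z=r=2$. Then $n=1$, and $G$ is the saturation $L_2(11)$ of $P$. If $\sigma=1$ and $n=1$, we apply \cite[Theorem 1.2]{OS24}. If $\sigma=1$ and $n>1$, then $r=2$ and $G_s=L_2(11)$. For $Z=0$, Lemma \ref{lem:rotation} gives $G\cong L_2(11)\rtimes C_{12}$. For $Z\neq0$ we have $n=2$, so $G$ is $\PGL_2(11)$ or $L_2(11)\times C_2\leq L_2(11)\rtimes C_{12}$.

Let $p=7$. By \cite[Theorem 1.1]{WZ26} we may assume that $n>1$. We first treat the three groups with $\ell_7(S)=1$. For these, Lemma \ref{lem:reflection} gives $\sigma=1$, $n=2$ and $[\rho]_7=[y]$. Recall that $2$ is a square modulo $7$, while $-1$, $3$ and $5$ are not.

\emph{The group $2^3{:}L_2(7)$.} Here $[y]=1$. But $\rho^2=-7\cdot2^i$ has class $-1$, so this case does not occur.

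\emph{The group $A_7$.} Here $[y]=1$, so exactly one of $3$ and $5$ divides $\rho^2$. Thus $\gamma$ acts with opposite signs on $A_{S,3}$ and $A_{S,5}$. The space $S\otimes\BQ$ is the sum of two absolutely irreducible representations, of degrees $6$ and $14$. So the centralizer of $A_7$ in $O(S)$ is $\langle\varepsilon_7,\varepsilon_{15}\rangle$, and its elements act with equal signs on $A_{S,3}$ and $A_{S,5}$. Therefore $\gamma$ induces an outer automorphism, and $G\cong S_7$.

\emph{The group $L_3(4)$.} Here $A_{S,2}$ has order $4$, and its nonzero elements have norm $1$. Hence $O(A_S)=S_3\times\{\pm1\}^2$, with the factors belonging to the primes $2$, $3$ and $7$. The subgroup $\mathrm{P\Gamma L}_3(4)\leq M_{24}$ induces the factor $S_3$, the field automorphism giving a transposition. Together with $-1$ and Lemma \ref{lem:lift}(3), this shows that $O(S)\to O(A_S)$ is surjective. Since $S\otimes\BQ$ is absolutely irreducible, we obtain an isomorphism
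\[
O(A_S)/\{\pm1\}\cong\Out(L_3(4))\cong D_{12}.
\]
Now $[y]=-1$, so $3\nmid\rho^2$. The lattice $K(\frac12)$ is even and unimodular at $2$, so a reflection acts nontrivially on $A_{K,2}$. Thus $\gamma$ acts on $A_S$ as $(t,1,-1)$ for a transposition $t$. This is the product of a field automorphism $(t,1,1)$ and the central involution of $D_{12}$. Hence $G\cong L_3(4).2_3$.

The remaining groups are $F_{21}$, $L_2(7)$ and $C_2\times L_2(7)$. In the last case $G$ acts on the rank-one lattice $S^{L_2(7)}$, and the central involution of $G_s$ acts there as $-1$. So in all three cases $G=G'$ or $G=C_2\times G'$, where $G'$ is an extension of $F_{21}$ or $L_2(7)$ by $C_n$.

If $Z=0$, then $\sigma=1$, and Lemma \ref{lem:rotation} gives $G'\leq L_2(7)\rtimes C_8$. If $Z\neq0$, then either $\dim Z$ is odd, or $\sigma=2$ and $n$ divides both $8$ and $50$. So $n=2$, and $G'$ lies in $\PGL_2(7)$ or in $L_2(7)\times C_2\leq L_2(7)\rtimes C_8$. This completes the case $\sigma=1$.

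For $\sigma\geq2$, let $K^\pm$ be the eigenlattices of $\gamma$ on $K$. Suppose first that $G_s\supset L_2(7)$, so that $\ell_7(S)=2$. We must be in case (II), with $\sigma=\dim Z=\ell_7(K)=2$. Hence $r=3$ and $A=A_{S,7}\oplus A_{K,7}$. The lattice $K^-$ has rank $2$ and determinant $49\cdot2^i$, and it carries $A_{K,7}$. So $A_{K,7}$ has square discriminant, and by \eqref{eq:table} so does $A_{S,7}$. Then $A$ is hyperbolic, a contradiction.

Thus $G_s=F_{21}$. For $\sigma=2$ we get $G\cong C_7\rtimes C_6$ or $G\cong C_2\times F_{21}\leq C_2\times L_2(7)$. For $\sigma=3$ we would have $\dim Z=3$, so $K^-(\frac17)$ would be an even ternary lattice, unimodular away from $2$. As $K$ is unimodular at $2$, the rank-one lattice $K^+$ would be $\langle2\rangle$, and $K^-(\frac17)$ would have determinant $-2$. There is no such definite even ternary lattice.
\end{proof}

\subsection{Characteristic five}

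\begin{proposition}\label{prop:five}
For $p=5$, the group $G$ embeds in a group of the middle column of Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
For $n=1$ this follows from \cite[Theorem 1.2]{OS24} if $\sigma=1$, and from \cite[Theorem 1.1]{Nuk26} if $\sigma\geq2$. Assume that $n>1$.

\emph{Step 1: $G$ has no exceptional element.} Then $n\mid6$. If $G_s$ is $D_{10}$, $F_{20}$, $A_5$ or $S_5$, then \eqref{eq:embed} gives $G\leq S_5\times C_6\leq S_5\times S_3\times C_3$. If $G_s=A_{3,5}$, then $\Aut(G_s)=S_5\times S_3$. By Lemma \ref{lem:fixed}(2), an involution of $C_n$ acts as an outer automorphism. So again $G\leq S_5\times S_3\times C_3$.

All other groups in \eqref{eq:table} have $\ell_5(S)\leq1$, so Lemma \ref{lem:reflection} applies and $n=2$. It excludes $2^4{:}A_6$, $L_3(4)$ and $L_2(11)$, for which $\ell_5(S)=0$.

If $G_s$ is $A_6$, $M_{10}$ or $A_7$, then $G$ lies in $\Aut(A_6)$, $S_7$ or $G_s\times C_2$. The last group lies in $U_3(5)\times C_2$ \cite{Atlas}.

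If $G_s$ is $M_{20}$ or $2^4{:}S_5$, then $M_{20}$ is normal in $G$, and its centralizer is trivial by Lemma \ref{lem:fixed}(2). The subgroup $G/M_{20}$ of $S_4$ either has order $2$, or has order $4$ and contains a transposition. So $G\leq M_{20}.2^2$.

Let $G_s=S_6$. Here $\ell_3(K)=2$, so $\rho^2=-15\cdot2^i$. Since $[y]=1$, we have $[\rho]_5=-1$, and so $i$ is even. Then $[\rho]_3=1$, and $\gamma$ acts on $A_{S,3}$ as a reflection of class $-1$. The plane $A_{S,3}$ has exactly two lines of class $1$, namely the eigenlines of $\varepsilon_6$, and $\gamma$ interchanges them. But $S\otimes\BQ$ is multiplicity free, with constituents of degrees $1,5,5,9$. So every isometry centralizing $S_6$ commutes with $\varepsilon_6$. Hence $\gamma$ induces an outer automorphism, and $G\cong\Aut(A_6)$.

\emph{Step 2: $G$ contains an exceptional element $g$.} Modulo squares, $\det N_g=5$. So the $5$-elementary binary lattice $N^g$ has determinant $-5$. Its Weyl chamber containing the $g$-invariant ample classes is bounded by two roots $R_1,R_2$ with $R_1\cdot R_2=3$. The only vector of norm $2$ in this chamber is $v=R_1+R_2$.

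Let $\sigma\geq2$. By \cite[Theorem 1.1]{Nuk26}, either $G_s=C_5$ and $\sigma\leq3$, or $S$ embeds primitively in the Leech lattice. In the first case $n$ divides $26$ or $126$. There are no automorphisms of order $35$, $45$ or $65$, so $n\mid6$ and $G\leq F_{20}\times C_6\leq S_5\times S_3\times C_3$.

In the second case $N_g$ is no.~122, so $G_s$ contains its saturation $5^{1+2}{:}4$. The same theorem then gives $G_s=5^{1+2}{:}4$ and $\sigma=2$. Comparing determinants, $N=S\oplus K$. The line $A_K$ is stable under $G$, so $n=2$ and $\gamma=-1$ on $A_S$. After multiplying $\gamma$ by an element of $G_s$, we have $\gamma=-1$ on $S$. Thus $G=G_s\times C_2\leq U_3(5)\times C_2$.

Let $\sigma=1$. Then $\ell(N_g)\leq3$, so $N_g$ is no.~122 and $G_s$ contains $\Gamma=5^{1+2}{:}4$. By \cite[Theorem 1.2]{OS24}, $G_s$ is a subgroup of $U_3(5)$. Hence $G_s$ is $\Gamma$, $5^{1+2}{:}8$ or $U_3(5)$. In the first case $G$ preserves $N^g$ and its chamber. In the other two cases $5^{1+2}{:}8$ normalizes $\Gamma$ and acts nontrivially on $N^g$, so $K=\BZ v$. In all cases $G$ fixes $v$, and therefore
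\[
G\leq\{\varphi\in O(N):\varphi v=v,\ \varphi|_A\in SO(A)\}.
\]

The lattice $N$ is obtained by gluing a generator of $A_{N^g}$ to a vector of prescribed nonzero norm in $A_{N_g}$. By Witt's theorem and Lemma \ref{lem:lift}(1), the pair $(N,v)$ is unique up to isometry. We may therefore compute the group on the right on the Hermitian double plane of Appendix \ref{app:planes}. That surface carries a group of order $125$, which contains an exceptional element by Proposition \ref{prop:dichotomy}, and its polarization is the class $v$. By the Torelli theorem, the group on the right is $\PGU_3(5)\times C_2$.
\end{proof}

\subsection{Constructions by gluing}

\begin{proposition}\label{prop:glue}
\begin{enumerate}
\item Each group in the last column below acts on the superspecial surface in characteristic $p$, with symplectic part $\Gamma$:
\[
\begin{array}{c|c|c|c}
p&\Gamma&(v^2,\rho^2)&\text{group}\\\hline
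5&A_7&(42,-10)&S_7\\
5&M_{10}&(12,-10)&\Aut(A_6)\\
7&A_7&(6,-70)&S_7\\
7&L_3(4)&(12,-28)&L_3(4).2_3\\
7&C_2\times L_2(7)&(28,-28)&C_2\times\PGL_2(7)\\
11&L_2(11)&(22,-22)&\PGL_2(11).
\end{array}
\]
\item The group $C_7\rtimes C_6$ for $p=7$, and the group $L_2(11)$ for $p=11$, act on every supersingular K3 surface with $\sigma=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $S$ be the lattice of $\Gamma$ in \eqref{eq:table}. Take orthogonal vectors $v,\rho$ of the given norms. Let $K$ be spanned by $v$ and $\rho$ in the second row, and by $v$, $\rho$ and $(v+\rho)/2$ in the other rows.

We have $A_{K,q}\cong-A_{S,q}$ for all $q\neq p$. For odd $q$ this is read off from the orbit lengths. For $q=2$, both forms are trivial for $A_7$ and $L_2(11)$. Both are $2_{\mathrm{II}}^{-2}$ for $L_3(4)$, and both are $2_{\mathrm{II}}^{+2}$ for $C_2\times L_2(7)$. For $M_{10}$ the orbit of length $12$ is a dodecad, and the Niemeier model gives
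\[
A_{S,2}\cong\langle\tfrac32\rangle\oplus\langle\tfrac74\rangle\cong\langle\tfrac12\rangle\oplus\langle\tfrac54\rangle\cong-A_{K,2}.
\]
Glue these parts. In the last two rows, also glue $v/p$ to a vector of $A_{S,p}$ of opposite norm, and let $y$ span the orthogonal complement of that vector. In the other rows let $y$ span $A_{S,p}$. The resulting lattice $N$ is that of the superspecial surface, and $A$ is spanned by $y$ and $\rho/p$.

We need $\gamma_S\in O(S)$ that agrees with the reflection $s_\rho$ on the glue group and sends $y$ to $-y$.

For $A_7$, Lemma \ref{lem:lift}(3) at the primes $5$ and $7$, together with $-1$, gives all of $O(A_S)=\{\pm1\}^3$. In both rows $\gamma_S$ has opposite signs on $A_{S,3}$ and $A_{S,5}$. So it is outer, as in the proof of Proposition \ref{prop:seven}. For $L_3(4)$, that proof gives both the existence of $\gamma_S$ and its outer class.

For $M_{10}$ we have $O(A_S)=\{\pm1\}^3$, with the factors belonging to the primes $2$, $3$ and $5$. We need the element $(1,1,-1)$. The isometry $\varepsilon_{12}$ acts on the invariant lattice as the reflection in a vector of norm $-6$, so it induces $(1,-1,1)$. An element $\varphi$ of $M_{10}{:}2\leq M_{12}\leq M_{24}$ outside $M_{10}$ is trivial on the odd parts, so it induces $(-1,1,1)$. We take $\gamma_S=-\varepsilon_{12}\varphi$, which induces an outer automorphism of $M_{10}$.

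In the last two rows $[y]=-[v]_p$, so $\psi(s_y)=-1$. The lift of $s_y$ given by Lemma \ref{lem:lift}(3) therefore induces an outer automorphism of $L_2(p)$. For $p=11$ this lift is $\gamma_S$. For $p=7$ we multiply it by $\varepsilon_2$. This isometry is trivial on $A_{S,7}$ and does not lie in $\Gamma$, so it induces the nontrivial element of $O(A_{S,2})$, as does $s_\rho$. The central $C_2$ splits off as in the proof of Proposition \ref{prop:seven}.

In each row, $\Gamma$ and $\gamma=(\gamma_S,s_\rho)$ thus generate the stated group, and $\gamma=-1$ on $A$. The coinvariant lattice of this group is $v^\perp$. A vector of $v^\perp$ outside $S$ has a nonzero component in $\BZ\rho/c$, where $c$ is the prime-to-$p$ part of the divisibility of $\rho$ in $K$. In the six rows, $|\rho^2|/c^2$ equals
\[
10,\quad\tfrac52,\quad\tfrac{14}5,\quad7,\quad7,\quad22.
\]
All of these exceed $2$. So $v^\perp$ has no roots, and the Torelli theorem applies.

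(2) For $p=11$, let $L_2(11)$ act on $S\oplus U(11)$, where $S$ is no.~120. For $p=7$, let $S$ be no.~52. Put $K=U(7)\oplus W$, with $W\supset\langle-2\rangle\oplus\langle-14\rangle$ as in Proposition \ref{prop:dichotomy}. Let $e,f$ be the standard basis of $U(7)$, and let $\rho\in W$ have norm $-14$. Glue $(e+f)/7$ to a vector $y\in A_S$ of norm $-2/7$. This gives the lattice $N$ with $\sigma=2$.

Let $\gamma$ act on $K$ as $s_{e-f}s_\rho$, and on $S$ as a lift of $-s_y$. Then $\gamma=-1$ on $A$. Since $\psi(s_y)=-1$ and $-1$ centralizes $P$, the group $\langle F_{21},\gamma\rangle$ is $C_7\rtimes C_6$. Its coinvariant lattice is $S\oplus\langle-14\rangle^{\oplus2}$, which has no roots.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:refined}]
The upper bounds are Propositions \ref{prop:height}, \ref{prop:ordinary}, \ref{prop:seven} and \ref{prop:five}. The groups in these statements that are not listed in Theorem \ref{thm:main} embed in listed ones, as follows.
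\begin{itemize}
\item For $p=5$, the groups $C_{30}$, $C_5\times S_3$ and $S_5\times C_2$ lie in $S_5\times S_3\times C_3$, and $A_6\times C_2$ lies in $\PGU_3(5)\times C_2$.
\item For $p=7$, the groups for $\sigma=2,3$ lie in $C_2\times\PGL_2(7)$, and $C_2\times C_{14}$ lies in $C_2\times(L_2(7)\rtimes C_8)$.
\item For $p=11$, the groups $C_{11}\rtimes C_4$ and $L_2(11)$ lie in $L_2(11)\rtimes C_{12}$.
\end{itemize}

Conversely, the groups $A_8$, $2^4{:}(3\times A_5){:}2$, $L_3(4).2_2$, $2^4{:}A_7$, $M_{22}$ and $M_{11}$ act symplectically on the superspecial surface in the stated characteristics \cite[Theorem 1.2]{OS24}. For $p=7$, the groups $C_2\times L_2(7)$ with $\sigma=2$ and $F_{21}$ with $\sigma=3$ occur by \cite[Theorem 1.1]{WZ26}. All other groups are realized in Proposition \ref{prop:glue} and Appendix \ref{app}.
\end{proof}

\appendix

\section{Explicit Surfaces}\label{app}

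Most of these surfaces are known; see \cite{DK01,DK09J,Keu16}. We only need to identify the groups.

\subsection{Elliptic surfaces}
Put $u=t^p-t$. Each equation below defines an elliptic K3 surface.
\[
\begin{array}{c|c|l|l}
&p&\text{equation}&\text{group}\\\hline
\text{(a)}&5&y^2=x^3+ux&C_2\times(C_5\rtimes C_{16})\\
\text{(b)}&7&y^2=x^3+u&C_7\rtimes C_{36}\\
\text{(c)}&7&y^2=x^3+x^2+ux&C_2\times C_{14}\\
\text{(d)}&11&y^2=x^3+x+u&C_{11}\rtimes C_4\\
\text{(e)}&5&y^2=x^3+u^2&S_5\times S_3\times C_3\\
\text{(f)}&7&y^2=x^3+ux&C_2\times(L_2(7)\rtimes C_8)\\
\text{(g)}&11&y^2=x^3+u&L_2(11)\rtimes C_{12}
\end{array}
\]
Consider the maps $(t,x,y)\mapsto(\alpha t+\beta,\lambda^2x,\lambda^3y)$ with $\alpha\in\BF_p^\times$ and $\beta\in\BF_p$. They multiply the $2$-form by $\alpha/\lambda$. They preserve the equation under the following conditions:
\begin{itemize}
\item $\alpha=\lambda^4$ in (a) and (f);
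\item $\alpha=\lambda^6$ in (b) and (g);
\item $\alpha=\lambda^2=1$ in (c);
\item $\alpha=\lambda^2=\pm1$ in (d).
\end{itemize}
In (a), (c) and (f), they commute with translation by the $2$-torsion section $(0,0)$. This gives the groups in (a)--(d).

In (a) and (b) we have $n=16$ and $n=36$. These numbers never divide $p^\sigma+1$, so the height is finite. Surface (c) has height $6$ by \cite[Proposition 3.1]{WZ26}. If (d) were supersingular, then $N^P=U$ for the group $P$ of translations in $t$. This is case (I) with $Z=0$ and $K=U$. Lemma \ref{lem:rotation} would give an automorphism that normalizes $P$, preserves the fibration and the zero section, and has character of order $12$. But such an automorphism is one of the maps above, whose characters have order dividing $4$.

In (e)--(g), the form $f=t^ps-ts^p$ is multiplied by $\det M$ under $M\in\mathrm{GL}_2(p)$. So $\PGL_2(p)$ lifts to the surface, and $L_2(p)$ acts symplectically. In (f) and (g) the lifts form a group of order $4\cdot336$ or $6\cdot1320$. The maps above show that this group is $L_2(p)\rtimes C_{p+1}$, and in (f) it commutes with the $2$-torsion translation. In (e), let $M$ multiply $x$ by $(\det M)^2$ and $y$ by $\det M$. This gives an action of $\PGL_2(5)\cong S_5$ preserving the $3$-torsion section $(0,f)$. Translation by this section and the six automorphisms of the generic fibre generate a commuting $S_3\times C_3$.

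The symplectic parts in (e)--(g) contain $C_3\times A_5$, $L_2(7)$ and $L_2(11)$. So these surfaces are supersingular with $\sigma\leq2$, by \cite{Nuk26}, \cite{WZ26} and Propositions \ref{prop:height} and \ref{prop:seven}. As $n=p+1$ does not divide $p^2+1$, they are superspecial.

\subsection{Double planes in characteristic five}\label{app:planes}
The Hermitian double plane $w^2=x^6+y^6+z^6$ is superspecial. Its polarized automorphism group is $\mathrm{GU}_3(5)/\mu_3\cong\PGU_3(5)\times C_2$; compare \cite{Fri26}.

The sextic $z(y^5-x^4y+xz^4)$ has five nodes and no other singularity. Its double cover has the affine equation $w^2=z(y^5-y+z^4)$. The maps
\[
(y,z,w)\mapsto(\lambda^8y+\beta,\lambda^2z,\lambda^5w),\qquad\lambda^{32}=1,\ \beta\in\BF_5,
\]
form a group $C_5\rtimes C_{32}$ with $n=32$.

Vinberg's surface $w^2=xyz(x-y)(y-z)(z-x)$ \cite{Vin83} is birationally the double cover of the quintic del Pezzo surface branched along its ten lines. The action of $S_5$ lifts to a group of order $240$. A lift of the transposition $x\leftrightarrow y$ multiplies $w$ by $\sqrt{-1}$. So $n=4$, the symplectic part is $A_5$, and the group is $A_5\rtimes C_4$. The last two surfaces have finite height, since $4\nmid5^\sigma+1$.

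\subsection{An intersection of three quadrics}
Let $p=5$, and let $l_1,\dots,l_6$ be pairwise non-proportional linear forms in $s,t$ over $\BF_5$. The three coefficients of $\sum_il_i(s,t)^2x_i^2$ define a smooth K3 surface in $\mathbb P^5$. For $M\in\mathrm{GL}_2(5)$, write $l_i\circ M=c_il_{\pi(i)}$. The substitution $x'_{\pi(i)}=c_ix_i$ preserves the surface. Together with the sign changes, these substitutions generate a group $2^5{:}\PGL_2(5)$ of order $3840$.

We have $\prod_ic_i=\det M$, and $M$ acts on the net of quadrics with determinant $(\det M)^3$. So the $2$-form is multiplied by $\operatorname{sgn}(\pi)(\det M)^{-2}=\pm1$. The symplectic part therefore has order $1920$, and the surface is superspecial by \cite[Theorems 1.1 and 1.2]{Nuk26}. The only group in Proposition \ref{prop:five} of order divisible by $2^8$ is $M_{20}.2^2$, so this is our group.

\subsection{Two reductions modulo five}
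The groups $M_{20}.4$ and $A_6\rtimes C_4$ act with $n=4$ on the complex K3 surfaces $Y$ with transcendental lattices $\langle4\rangle^{\oplus2}$ and $\langle6\rangle^{\oplus2}$, respectively \cite{Kon99,KOZ07}. These surfaces have potentially good reduction $X$ at $5$ \cite[Corollary 0.5]{Mat15}.

By Matsusaka--Mumford \cite{MM64}, an automorphism of $Y$ whose character has order $4$ specializes to such an automorphism of $X$. So $X$ has finite height and Picard number $20$. The cokernel of $\NS(Y)\to\NS(X)$ is then a finite $5$-group. It vanishes, because $5\nmid\det\NS(Y)$. Hence the two surfaces have the same effective roots, and an invariant ample class on $Y$ stays ample on $X$. By \cite{MM64} again, the group acts on the smooth model. Its action on $X$ is faithful, since it is faithful on $\ell$-adic cohomology.

\end{document}
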